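\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Relaxation exponent of the Ising model on trees]{Asymptotics for the relaxation exponent of the Ising model on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we sharpen the estimates of Berger, Kenyon, Mossel and Peres \cite{BKMP} and of Ding, Lubetzky and Peres \cite{DLP} for the Ising Glauber dynamics on the $b$-ary tree of height $h$ with free boundary. Below the reconstruction temperature, the relaxation time is $e^{\alpha h+o(h)}$. With $b\tanh^2\beta=1+\ep$, we prove that
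$\alpha=\log(1+\ep)+\frac{2(b+1)}{9(b-1)}\ep^2+O(\ep^{5/2})$.
Thus the classical bound $\alpha\ge\log(b\tanh^2\beta)$ is exact to first order at the threshold. We also show that this bound is strict at every temperature below the threshold, and that $\alpha=(b-1)\beta+O(1)$ as $\beta\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the evolution equation of the heat-bath Glauber dynamics,
\begin{equation}\label{glauber}
\partial_t f\;=\;\mc Lf\;:=\;\sum_{x\in T_h}\big(\mu_h[\,f\,|\,\sigma_y,\ y\ne x\,]-f\big)\;,
\end{equation}
where $T_h$ is the rooted $b$-ary tree of height $h$, and $\mu_h$ is the Ising measure on $T_h$ at inverse temperature $\beta$ with free boundary and no external field. Write $\theta=\tanh\beta$. The model has a transition at $b\theta^2=1$: the leaves retain information on the root as $h\to\infty$ if and only if $b\theta^2>1$. See \cite{KS,BRZ,EKPS} for this reconstruction problem and its background.

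The quantity of interest is the relaxation time $\tau_h$ of \eqref{glauber} for large $h$. We determine its exponential growth rate to second order at the transition, and up to a bounded error at low temperature. The precise statement is Theorem \ref{main}.

The subject goes back to Berger, Kenyon, Mossel and Peres \cite{BKMP}. They proved that $\tau_h$ is bounded when $b\theta^2<1$. When $b\theta^2>1$, they showed that $\alpha=\lim h^{-1}\log\tau_h$ exists, and a linear test function gives
\begin{equation}\label{ks}
\alpha\;\ge\;\log(b\theta^2)\;.
\end{equation}
Using recursive majorities, they also found that $\alpha$ is of order $\beta$ for large $\beta$, so that \eqref{ks} is not sharp at very low temperature. The effect of boundary conditions was analyzed by Martinelli, Sinclair and Weitz \cite{MSW}.

In \cite{DLP}, Ding, Lubetzky and Peres proved that $\tau_h$ is polynomial in $h$ at the transition, and that $\tau_h\le e^{C(\ep h+\log h)}$ when $b\theta^2=1+\ep$. Hence $\alpha$ is of order $\ep$. These results leave open the value of $\lim\alpha/\ep$, and also whether \eqref{ks} is an equality in some range of temperatures. We settle both questions. The limit equals $1$, but \eqref{ks} is never an equality, and we compute the leading term of the difference.

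Our method is to reduce the spectral problem to the energy of a single Poisson equation, posed on the leaves, whose source is the conditional mean of the root spin. We bound this energy from below by a nonlinear test function and from above by a flow. Both are built one level at a time, and their growth rates agree to second order in $\ep$.

Section \ref{s2} describes the model and states the main result, and Section \ref{s3} collects estimates on the conditional mean of the root. The reduction to a variational problem is carried out in Section \ref{s4}. The test function and the flow are constructed in Sections \ref{s5} and \ref{s6}, and the proof is completed in Section \ref{s7}.

\section{Model and Main Result}\label{s2}

\subsection{Ising measure}
Fix an integer $b\ge2$ and $\beta>0$, and set
\begin{equation*}
\theta=\tanh\beta\;,\qquad \rho=b\theta^2\;,\qquad \ep=\rho-1\;.
\end{equation*}
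We always assume that $\rho>1$. The tree $T_h$ has root $o$ and levels $0,\dots,h$, and each vertex outside level $h$ has $b$ children. The vertices of level $h$ are the leaves. On $\{-1,1\}^{T_h}$, let
\begin{equation*}
\mu_h(\sigma)\;\propto\;\exp\Big(\beta\sum_{\{x,y\}\text{ edge}}\sigma_x\sigma_y\Big)\;.
\end{equation*}
Equivalently, $\sigma_o$ is uniform, and the products $\sigma_x\sigma_y$ along the edges are independent, independent of $\sigma_o$, and have mean $\theta$. We write $\mu_h[f]$ for expectations and drop the index when it is clear. The words \emph{even} and \emph{odd} refer to the flip $\sigma\mapsto-\sigma$.

For a vertex $v$, let $T(v)$ be the subtree rooted at $v$, and let $\mu_{T(v)}$ be its free Ising measure. If $v$ has parent $p$, then the conditional law of the spins in $T(v)$, given all other spins, is
\begin{equation}\label{markov}
(1+\theta\sigma_p\sigma_v)\,\mu_{T(v)}\;.
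\end{equation}
In particular, an even function of the spins in $T(v)$ is independent of the spins outside $T(v)$.

\subsection{Relaxation exponent}
Let $\sigma^{x,\pm}$ be $\sigma$ with the spin at $x$ set to $\pm1$, and define
\begin{equation*}
\partial_xf=\frac{f(\sigma^{x,+})-f(\sigma^{x,-})}2\;,\qquad|\partial f|^2=\sum_x(\partial_xf)^2\;,\qquad \mc D(f)=\mu\big[|\partial f|^2\big]\;.
\end{equation*}
The Dirichlet form of \eqref{glauber} is
$\mc E(f)=\sum_x\mu[\sech^2(\beta\sum_{y\sim x}\sigma_y)(\partial_xf)^2]$. Hence
\begin{equation}\label{comp}
\sech^2((b+1)\beta)\,\mc D(f)\;\le\;\mc E(f)\;\le\;\mc D(f)\;.
\end{equation}
The relaxation time and the relaxation exponent are
\begin{equation*}
\tau_h=\sup_f\frac{\Var_{\mu_h}(f)}{\mc E(f)}\qquad\text{and}\qquad\alpha=\lim_{h\to\infty}\frac1h\log\tau_h\;.
\end{equation*}
Here and below, such suprema run over non-constant functions. The existence of the limit, known from \cite{BKMP}, also follows from Theorem \ref{var}. Finally, put
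\begin{equation*}
\kappa_b\;=\;\frac{2(b+1)}{9(b-1)}\;.
\end{equation*}

\begin{theorem}\label{main}
Let $b\ge2$.
\begin{enumerate}
\item As $\ep\downarrow0$,
\begin{equation*}
\alpha\;=\;\log(1+\ep)+\kappa_b\,\ep^2+O(\ep^{5/2})\;.
\end{equation*}
\item For every $\beta$ with $\rho>1$, we have $\alpha>\log\rho$.
\item If $\cosh\beta\ge4$, then
\begin{equation*}
(b-1)(\beta-\log4)-\log b\;\le\;\alpha\;\le\;(b-1)\beta+\log b\;.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{rem}
In terms of the number $n$ of vertices, $\tau_h=n^{\alpha/\log b+o(1)}$. If $\beta_c$ is defined by $b\tanh^2\beta_c=1$, then part (1) gives
$\alpha\sim2(b-1)b^{-1/2}(\beta-\beta_c)$ as $\beta\downarrow\beta_c$. At intermediate temperatures we obtain a variational characterization of $\alpha$ (Theorem \ref{var}), but not a closed formula.
\end{rem}

\section{Preliminary Estimates}\label{s3}

In Sections \ref{s3}, \ref{s5} and \ref{s6}, constants $C$ depend only on $b$, the parameter $\ep$ is small, and $h$ tends to infinity \emph{before} $\ep$ tends to $0$. Accordingly, $a_h\le O(\ep^p)$ means that, for each small enough $\ep$, we have $a_h\le C\ep^p$ for all $h\ge h_0(\ep)$. We write $a_h=O(\ep^p)$ if $|a_h|\le O(\ep^p)$. All our recursions are solved with the following lemma.

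\begin{lem}\label{rec}
Let $(a_h)$ be a real sequence.
\begin{enumerate}
\item If $0\le\lambda<1$ and $a_{h+1}\le\lambda a_h+A$ for large $h$, then $\limsup a_h\le A/(1-\lambda)$.
\item If $a_h,\eta,\lambda>0$ and $a_{h+1}\le(1+\eta)a_h/(1+\lambda a_h)$ for large $h$, then $\limsup a_h\le\eta/\lambda$.
\end{enumerate}
Both statements remain true with the inequalities for $a_{h+1}$ and the conclusions reversed, and with $\liminf$ in place of $\limsup$.
\end{lem}
\begin{proof}
The first statement follows by iteration. For the second, apply the first to $1/a_h$.
\end{proof}

We now describe the passage from height $h$ to height $h+1$. The identities \eqref{tele} and \eqref{bp} below hold for every $\beta$. Removing the root of $T_{h+1}$ leaves $b$ copies of $T_h$, with root spins $\sigma_1,\dots,\sigma_b$. For a function $F$ on $\{-1,1\}^{T_h}$, let $F^{(i)}$ be $F$ evaluated on the $i$th copy. Let
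\begin{equation*}
\bb P=\mu_h^{\otimes b}\qquad\text{and}\qquad\bb P_t=\prod_{i=1}^b(1+t\theta\sigma_i)\,\bb P\;\;;\;-1\le t\le1\;.
\end{equation*}
Given $\sigma_o=\pm1$, the copies have law $\bb P_{\pm1}$. Therefore, if $f$ does not depend on $\sigma_o$,
\begin{equation}\label{tele}
\mu_{h+1}[\sigma_of]=\frac12\int_{-1}^1\frac{d}{dt}\bb P_t[f]\,dt
=\frac\theta2\sum_{i=1}^b\int_{-1}^1\bb P\Big[\sigma_if\prod_{j\ne i}(1+t\theta\sigma_j)\Big]dt\;.
\end{equation}

Let $X_h$ be the conditional mean of $\sigma_o$ given the leaves of $T_h$, and put $x_i=\theta X_h^{(i)}$. Under $\bb P$, the $x_i$ are independent and symmetric. Let $e_k$ be their elementary symmetric polynomials, and define
\begin{equation*}
Z=1+e_2+e_4+\cdots\;,\qquad H=e_1+e_3+\cdots\;,
\end{equation*}
so that $Z\pm H=\prod_i(1\pm x_i)$. For every function $f$ of the leaves,
\begin{equation}\label{bp}
\mu_{h+1}[f]=\bb P[Zf]\;,\qquad\mu_{h+1}[\sigma_of]=\bb P[Hf]\;,\qquad X_{h+1}=H/Z\;.
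\end{equation}
We have $(1-\theta)^b\le Z\le2^b$, and the $\bb P$-mean of $Z$ given any one copy is $1$. Since $Z=1$ when all but one of the $x_k$ vanish, for small $\ep$ we also have
\begin{equation}\label{zinv}
|Z^{-1}-1|\;\le\;C\sum_{k\ne j}|x_k|\;\;;\;1\le j\le b\;.
\end{equation}
Set
\begin{equation*}
s_h=\bb P[x_1^2]=\theta^2\mu_h[X_h^2]\qquad\text{and}\qquad s_*=\frac{\ep}{b-1}\;.
\end{equation*}
Moment expansions of the following kind are standard in the reconstruction problem \cite{BCMR,Sly}. We include the short proof.

\begin{lem}\label{post}
We have $s_h\le s_*+O(\ep^2)$ and $\mu_h[X_h^4]=O(\ep^2)$. In particular, $\bb P[|x_1|^p]=O(\ep^{p/2})$ for $1\le p\le4$.
\end{lem}
\begin{proof}
Write $\xi\oplus\zeta=(\xi+\zeta)/(1+\xi\zeta)$. Let $\xi,\zeta\in(-1,1)$ be independent and symmetric. After weighting by $1+\xi\zeta$, the variable $\xi\oplus\zeta$ is symmetric, with second moment
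\begin{equation*}
E\Big[\frac{(\xi+\zeta)^2}{1+\xi\zeta}\Big]=E\Big[\xi^2+\zeta^2-\xi^2\zeta^2\,\frac{2-\xi^2-\zeta^2}{1-\xi^2\zeta^2}\Big]\;.
\end{equation*}
Now $X_{h+1}=x_1\oplus\cdots\oplus x_b$, and $Z$ is the product of the successive weights. Keeping the negative term only at the first step, we get
\begin{equation*}
\mu_{h+1}[X_{h+1}^2]\;\le\; bs_h-2(1-\theta^2)s_h^2\;.
\end{equation*}
Since $1-a\le1/(1+a)$ for $a\ge0$, Lemma \ref{rec} gives $s_h=O(\ep)$.

Let $p_h=\mu_h[X_h^4]$. We use $|X_{h+1}|\le\sum_i|x_i|$, expand the fourth power, and apply the Cauchy--Schwarz inequality to the mixed terms. This yields
\begin{equation*}
p_{h+1}\;\le\; b\theta^4p_h+Cs_h\sqrt{p_h}+Cs_h^2\;\le\;\tfrac34p_h+Cs_h^2\;,
\end{equation*}
because $b\theta^4=\rho^2/b$. Hence $p_h=O(\ep^2)$.

Finally, $\bb P[e_1H]=bs_h$ and $\bb P[e_1^2Z]=bs_h+b(b-1)s_h^2$, so that
\begin{equation*}
\bb P[H^2/Z]=bs_h-b(b-1)s_h^2+\bb P\big[(H-e_1Z)^2/Z\big]\;.
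\end{equation*}
Each monomial of $H-e_1Z$ either contains three distinct variables or has the form $x_i^2x_j$ with $i\ne j$. The last expectation is thus at most $C(s_h^2+p_h)s_h$. It follows that $s_{h+1}\le s_h(1+\ep+C\ep^2-(b-1)s_h)$ for large $h$, and we conclude by Lemma \ref{rec}.
\end{proof}

\section{A Variational Problem}\label{s4}

In this section $\beta$ is arbitrary, subject to $\rho>1$, and constants may depend on $b$ and $\beta$. Define
\begin{equation*}
R_h=\sup_{f}\frac{\mu_h[\sigma_of]^2}{\mc D(f)}\qquad\text{and}\qquad K_h=\sup_{f\text{ a function of the leaves}}\frac{\mu_h[X_hf]^2}{\mc D(f)}\;.
\end{equation*}
In the second formula, $\mu_h[X_hf]=\mu_h[\sigma_of]$. Taking for $f$ the sum of the leaf spins, and using \eqref{comp}, we obtain
\begin{equation}\label{triv}
\rho^h\;\le\;K_h\;\le\;\tau_h\;.
\end{equation}

Let $A$ be a set of vertices and let $Y$ be a mean-zero function of the spins in $A$. A \emph{flow for $Y$ on $A$} is a family $U=(U_x)_{x\in A}$ of functions of these spins such that
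\begin{equation*}
\mu[Yf]\;=\;\mu[U\cdot\partial f]\;:=\;\sum_{x\in A}\mu[U_x\,\partial_xf]
\end{equation*}
for every function $f$ of the spins in $A$. Its \emph{energy} is $\mu[|U|^2]$. We use Thomson's principle,
\begin{equation}\label{thomson}
\sup_f\frac{\mu[Yf]^2}{\mc D(f)}\;=\;\min_U\mu\big[|U|^2\big]\;.
\end{equation}
Indeed, one inequality is the Cauchy--Schwarz inequality. Equality holds for $f=g$ and $U=\partial g$, where $g$ solves the Poisson equation $\mu[\partial g\cdot\partial f]=\mu[Yf]$ for all $f$. Note that for this optimal flow, $U_x$ does not depend on $\sigma_x$.

\begin{theorem}\label{var}
The sequences $h^{-1}\log\tau_h$ and $h^{-1}\log K_h$ converge to the same limit $\alpha$.
\end{theorem}

The proof requires three lemmas. The first uses the decomposition of the variance along the levels, which is a standard tool on trees (cf. \cite{MSW}).

\begin{lem}\label{gapR}
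We have $\tau_h\le C\sum_{k=0}^hR_k$.
\end{lem}
\begin{proof}
Let $f_l$ be the conditional mean of $f$ given levels $0,\dots,l$, and let $f_{-1}=\mu[f]$. The spins of level $l$ are independent given the previous levels. By the Efron--Stein inequality,
\begin{equation*}
\mu[(f_l-f_{l-1})^2]\;\le\;\sum_{v\text{ in level }l}\mu[(\partial_vf_l)^2]\;.
\end{equation*}
Now $\partial_vf_l$ is a conditional mean of $\mu_{T(v)}[\sigma_vf]$, which is a function of the spins outside $T(v)$. By Jensen's inequality, the definition of $R_{h-l}$, and \eqref{markov},
\begin{equation*}
\mu[(\partial_vf_l)^2]\;\le\; R_{h-l}\sum_{x\in T(v)}\mu\big[\mu_{T(v)}[(\partial_xf)^2]\big]\;\le\;\frac{R_{h-l}}{1-\theta}\sum_{x\in T(v)}\mu[(\partial_xf)^2]\;.
\end{equation*}
It remains to sum over $v$ and $l$, and to use \eqref{comp}.
\end{proof}

Next we show that, at the price of a constant factor, the root component of a flow can be made independent of the height.

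\begin{lem}\label{reset}
For every $k\ge0$, there is a flow $U$ for $\sigma_o$ on $T_{k+1}$ with $U_o\equiv1$ and $\sum_{x\ne o}\mu[U_x^2]\le CR_k$.
\end{lem}
\begin{proof}
Write $f=\bar f+\sigma_o\partial_of$, where $\bar f$ does not depend on $\sigma_o$. Let $\widetilde U$ be the optimal flow for $\sigma_o$ on $T_k$, and let $\widetilde w_i=\frac12\int_{-1}^1\prod_{j\ne i}(1+t\theta\sigma_j)\,dt$. Since $\widetilde w_i$ does not depend on the $i$th copy, \eqref{tele} gives
\begin{equation*}
\mu[\sigma_of]\;=\;\mu[\partial_of]+\theta\sum_{i=1}^b\bb P\big[\widetilde w_i\,\widetilde U^{(i)}\cdot\partial\bar f\,\big]\;.
\end{equation*}
Here $\bar f$ is the uniform average of $f$ over $\sigma_o$. The density of $\mu_{k+1}$ with respect to the product of a uniform root spin and $\bb P$ is $\prod_j(1+\theta\sigma_o\sigma_j)\ge(1-\theta)^b$. Hence we can take $U=\theta\widetilde w_i\widetilde U^{(i)}/\prod_j(1+\theta\sigma_o\sigma_j)$ on the $i$th copy.
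\end{proof}

\begin{lem}\label{submult}
For every $L\ge1$ there is $C_L<\infty$ such that
\begin{equation*}
R_{k+L+1}\;\le\;CK_LR_k+C_L\;\;;\;k\ge0\;,
\end{equation*}
where $C$ does not depend on $L$.
\end{lem}
\begin{proof}
Write a configuration on $T_{k+L+1}$ as $(\xi,\eta,\zeta)$, where the three parts are the spins in the levels $<L$, in level $L$, and in the levels $>L$. Given $f$, define
\begin{equation*}
F(\eta,\zeta)=\sum_\xi\mu(\xi\,|\,\eta)f(\xi,\eta,\zeta)=\mu[f\,|\,\eta,\zeta]\;,\qquad g(\eta)=\mu[f\,|\,\eta]\;.
\end{equation*}
Split $\mc D(f)=\mc D_1+\mc D_2$, where $\mc D_1$ collects the vertices in the levels $\le L$. Let $\omega(\zeta)$ be the oscillation of $f(\cdot,\cdot,\zeta)$. Given $\zeta$, every value of $(\xi,\eta)$ has probability bounded below, uniformly in $k$ and $\zeta$. Hence $\mu[\omega^2]\le C_L\mc D_1$. Also, $|f-F|\le\omega$, and $|\partial_vF|\le\omega$ for $v$ in level $L$.

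Let $W$ be the optimal flow for $X_L$ on the leaves of $T_L$. By the Markov property,
\begin{equation}\label{split}
\mu[\sigma_of]=\mu[\sigma_o(f-F)]+\mu[X_Lg]\;\le\; C_L\mc D_1^{1/2}+\sum_{v\text{ in level }L}\mu[W_v\,\partial_vg]\;.
\end{equation}
Let $\mu^v$ be the law of $(\eta,\zeta)$ obtained from $\mu$ by replacing the spins in $T(v)$ with an independent sample of $\mu_{T(v)}$. Its density with respect to $\mu$ is
\begin{equation*}
r_v(\eta)\;=\;\frac1{2\mu(\eta_v\,|\,\eta_w,\ w\ne v)}\;\le\;\frac1{1-\theta}\;.
\end{equation*}
Place on each $T(v)$ the flow $U$ of Lemma \ref{reset}. As $W_v$ does not depend on $\eta_v$,
\begin{equation*}
\mu[W_v\partial_vg]\;=\;\mu^v[W_v\sigma_vF]\;=\;\mu[r_vW_v\partial_vF]+\sum_{x\in T(v)\setminus\{v\}}\mu[r_vW_vU_x\,\partial_xf]\;.
\end{equation*}
We used here that $\partial_xF=\mu[\partial_xf\,|\,\eta,\zeta]$ when $x$ lies in a level $>L$.

The first terms on the right add up to at most $C_L\mc D_1^{1/2}$. For the others, $W_v$ is independent of the spins in $T(v)$ under $\mu^v$, and so
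\begin{equation*}
\sum_v\sum_{x\in T(v)\setminus\{v\}}\mu[r_v^2W_v^2U_x^2]\;\le\;\frac1{1-\theta}\sum_v\mu[W_v^2]\cdot CR_k\;\le\; CK_LR_k\;.
\end{equation*}
Thus \eqref{split} is at most $C_L\mc D_1^{1/2}+(CK_LR_k\mc D_2)^{1/2}$. Applying this to $\pm f$ and using the Cauchy--Schwarz inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
We may assume that $C\ge1$ in Lemma \ref{submult}, so that $CK_L>1$. Iterating that lemma and using Lemma \ref{gapR}, we find
\begin{equation*}
\limsup_{h\to\infty}\frac1h\log\tau_h\;\le\;\frac{\log(CK_L)}{L+1}\;\;;\;L\ge1\;.
\end{equation*}
The left-hand side is therefore at most $\liminf_LL^{-1}\log K_L$. Together with \eqref{triv}, this proves the theorem.
\end{proof}

\section{Construction of the Test Function}\label{s5}

The goal of this section is the following lower bound.

\begin{theorem}\label{lower}
For small $\ep>0$, we have $\alpha\ge\log\rho+\kappa_b\ep^2-C\ep^{5/2}$.
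\end{theorem}

\subsection{Preliminaries}
As with the recursive majority of \cite{BKMP}, we apply a nonlinearity at every level. Ours is very close to the identity. Fix a smooth even function $\chi:\bb R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and set
\begin{equation*}
\varphi(z)=z-c\,(z^3-3z)\,\chi(\ep^{1/4}z)\;,\qquad c=\ep/9\;.
\end{equation*}
Then $\varphi$ is odd, $\varphi''$ is bounded, and
\begin{gather}
|\varphi'-1|\;\le\; C\sqrt\ep\;,\label{phi1}\\
|\varphi(z)-z+c(z^3-3z)|+|\varphi'(z)-1+3c(z^2-1)|\;\le\; C\ep^3|z|^{11}\;.\label{phi2}
\end{gather}
Starting from $F_0=\sigma_o$, define odd functions $S_h$ and $F_{h+1}$ of the leaves of $T_{h+1}$ by
\begin{equation*}
S_h=\gamma_h^{-1/2}\sum_{i=1}^bF_h^{(i)}\;,\qquad F_{h+1}=\frac{\varphi(S_h)}{N_h}\;,
\end{equation*}
where $\gamma_h,N_h>0$ are chosen so that both functions have second moment $1$. Put $\delta_h=\mu_h[\sigma_oF_h]$ and $r_h=\theta^2\delta_h^2$. Then
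\begin{equation}\label{gam}
\gamma_h=b\,(1+(b-1)r_h)\;,\qquad\bar\delta_h:=\mu_{h+1}[\sigma_oS_h]=\frac{b\theta\delta_h}{\sqrt{\gamma_h}}\;,
\end{equation}
and $|N_h-1|\le C\sqrt\ep$ for all $h$, by \eqref{phi1}.

Let $\nu_h$ and $\bar\nu_h$ be the probability measures proportional to $|\partial F_h|^2\mu_h$ and $|\partial S_h|^2\mu_{h+1}$. Put $n_h=\nu_h[\sigma_oF_h]$ and $\bar n_h=\bar\nu_h[\sigma_oS_h]$. We follow three probability measures on $\bb R$, whose variable is always called $z$:
\begin{itemize}
\item $m_h^0$ is the law of $F_h$ under $\mu_h$;
\item $m_h^1$ is defined by $\mu_h[\sigma_oG(F_h)]=\delta_h\,m_h^1[G']$ for all $G\in C^1(\bb R)$;
\item $m_h^2$ is the law of $F_h$ under $\nu_h$.
\end{itemize}
The measures $\bar m_h^j$ are defined in the same way from $S_h$, $\bar\delta_h$ and $\bar\nu_h$. The definition of $m_h^1$, and its behavior under sums, parallel the zero-bias transformation of \cite{GR}.

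\begin{lem}\label{laws}
For all $h$, we have $\delta_h>0$, and $m_h^1,\bar m_h^1$ exist and have compact support. Moreover, for $j=0,1,2$ the following hold.
\begin{enumerate}
\item The measure $\bar m_h^j$ is the law of $(z+\Xi)/\sqrt{\gamma_h}$. Here $z$ has law $m_h^j$, and, given $z$ and an auxiliary variable $t$, the variable $\Xi$ is a sum of $b-1$ independent copies of $F_h$ under $(1+t\theta\sigma_o)\mu_h$. For $j=1$, $t$ is uniform on $[-1,1]$ and independent of $z$. For $j=0$ and $j=2$, $t=\pm1$, with $E[tz]=\theta\delta_h$ and $E[tz]=\theta n_h$ respectively. Also,
\begin{equation}\label{nbar}
\bar n_h-\bar\delta_h\;=\;\theta\,(n_h-\delta_h)/\sqrt{\gamma_h}\;.
\end{equation}
\item For continuous $G$,
\begin{equation}\label{push}
m_{h+1}^j[G]\;=\;\frac{\bar m_h^j[(\varphi')^j\,G(\varphi/N_h)]}{\bar m_h^j[(\varphi')^j]}\;.
\end{equation}
This is exact for $j=0,1$. For $j=2$, it holds up to a density which tends to $1$ uniformly as $h\to\infty$. More precisely,
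\begin{equation}\label{chain}
|\partial F_{h+1}|^2=(1+\eta_h)\,N_h^{-2}\,\varphi'(S_h)^2\,|\partial S_h|^2\;,\qquad\|\eta_h\|_\infty\to0\;.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
We treat $j=1$ by induction. We have $\delta_0=1$, and $m_0^1$ is uniform on $[-1,1]$. Inserting $f=G(S_h)$ in \eqref{tele}, and using the definition of $m_h^1$ in the $i$th copy, proves (1). The chain rule then gives \eqref{push}, together with
\begin{equation}\label{delta}
\delta_{h+1}\;=\;\bar\delta_h\,\bar m_h^1[\varphi']/N_h\;>\;0\;.
\end{equation}

For $j=0,2$, take $z=F_h^{(1)}$ and let $t$ be the root spin of $T_{h+1}$. Since $|\partial S_h|^2=\gamma_h^{-1}\sum_i|\partial F_h^{(i)}|^2$, by symmetry we may compute $\bar m_h^2$ and $\bar n_h$ with the weight $|\partial F_h^{(1)}|^2$. The first copy then has law $\nu_h$, and the conditional mean of $t$ given this copy is $\theta\sigma_1$. This proves (1), and $\bar n_h=\theta(n_h+(b-1)\delta_h)/\sqrt{\gamma_h}$, which is \eqref{nbar}.

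For $j=0$, \eqref{push} is the definition of $F_{h+1}$. Finally, \eqref{phi1} gives $|\partial_xF_h|\le((1+C\sqrt\ep)/\sqrt b\,)^h$, which tends to $0$. Since $\varphi''$ is bounded and $\varphi'\ge1/2$, the mean value theorem yields \eqref{chain}.
\end{proof}

\subsection{Moments of the test function}
\begin{lem}\label{mom}
For each fixed $p$ and all sufficiently small $\ep$, the absolute moments of order $p$ of $m_h^j$ and $\bar m_h^j$ are $O(1)$, with constants depending also on $p$.
\end{lem}
\begin{proof}
Let $M_{p,h}=m_h^0[|z|^p]$, so that $M_{2,h}=1$. The variables $|F_h^{(i)}|$ are independent under $\mu_{h+1}$, by \eqref{markov}. For an integer $p\ge3$, the multinomial formula gives
\begin{equation*}
M_{p,h+1}\;\le\;(1+C\sqrt\ep)^p\,b^{-p/2}\big(bM_{p,h}+b^pM_{p-1,h}^{\,p}\big)\;.
\end{equation*}
Since $b^{1-p/2}<1$, the claim for $m_h^0$ follows from Lemma \ref{rec} by induction on $p$. For $j=1,2$, Lemma \ref{laws} and Minkowski's inequality show that, for large $h$,
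\begin{equation*}
m_{h+1}^j[|z|^p]^{1/p}\;\le\;\frac{1+C\sqrt\ep}{\sqrt b}\Big(m_h^j[|z|^p]^{1/p}+(b-1)M_{p,h}^{1/p}\Big)\;,
\end{equation*}
and Lemma \ref{rec} applies again. The bounds for $\bar m_h^j$ follow from Lemma \ref{laws}(1).
\end{proof}

Only finitely many moments are used below. In view of \eqref{phi2} and Lemma \ref{mom}, we can replace $\varphi$ and $\varphi'$ by $z-c(z^3-3z)$ and $1-3c(z^2-1)$ in all the expectations that follow, with error $O(\ep^3)$. In particular, $N_h=1+O(\ep)$ and $\bar m_h^j[(\varphi')^j]=1+O(\ep)$, and Lemma \ref{laws} gives
\begin{equation}\label{crude}
m_{h+1}^j[z^p]=\bar m_h^j[z^p]+O(\ep)\;\;(p=2,4)\;,\qquad n_{h+1}-\delta_{h+1}=\bar n_h-\bar\delta_h+O(\ep)\;.
\end{equation}
The next lemma shows that the second and fourth moments are nearly Gaussian.

\begin{lem}\label{gauss}
We have $r_h=O(\ep)$ and $n_h-\delta_h=O(\ep)$. For $j=0,1,2$,
\begin{equation*}
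m_h^j[z^2]=1+O(\ep)\qquad\text{and}\qquad m_h^j[z^4]=3+O(\sqrt\ep)\;,
\end{equation*}
and the same holds for $\bar m_h^j$.
\end{lem}
\begin{proof}
By \eqref{gam} and \eqref{delta},
\begin{equation}\label{rrec}
r_{h+1}\;=\;\frac{(1+\ep)\,r_h}{1+(b-1)r_h}\cdot\frac{\bar m_h^1[\varphi']^2}{N_h^2}\;.
\end{equation}
The last factor is $1+O(\ep)$, so $r_h=O(\ep)$ by Lemma \ref{rec}, and $\gamma_h=b+O(\ep)$. The estimate for $n_h-\delta_h$ follows from \eqref{nbar} and \eqref{crude}.

In Lemma \ref{laws}(1),
\begin{equation*}
E[\Xi\,|\,z,t]=(b-1)\theta\delta_ht\;,\qquad E[\Xi^2\,|\,z,t]=b-1+(b-1)(b-2)r_ht^2\;.
\end{equation*}
Expanding $(z+\Xi)^2$, we obtain the exact identities
\begin{align}
\gamma_h\,\bar m_h^1[z^2-1]&\;=\;m_h^1[z^2-1]-\tfrac23(b^2-1)\,r_h\;,\label{sec1}\\
\gamma_h\,\bar m_h^2[z^2-1]&\;=\;m_h^2[z^2-1]+2(b-1)\theta^2\delta_h(n_h-\delta_h)\;.\label{sec2}
\end{align}
With \eqref{crude} and Lemma \ref{rec}, they give the claim on second moments.

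Since $\mu_h[\sigma_oF_h^3]=3\delta_hm_h^1[z^2]=O(\sqrt\ep)$, the first and third conditional moments of $\Xi$ are $O(\sqrt\ep)$. The fourth is $(b-1)m_h^0[z^4]+3(b-1)(b-2)+O(\ep)$. Expanding $(z+\Xi)^4$, we get
\begin{equation*}
\bar m_h^j[z^4-3]\;=\;b^{-2}\big(m_h^j[z^4-3]+(b-1)\,m_h^0[z^4-3]\big)+O(\sqrt\ep)\;.
\end{equation*}
We conclude by \eqref{crude} and Lemma \ref{rec}, first for $j=0$ and then for $j=1,2$.
\end{proof}

We can now identify the terms of order $\ep$ in the second moments.

\begin{lem}\label{fine}
Let $A_h=\bar m_h^1[z^2-1]$ and $B_h=\bar m_h^2[z^2-1]$. Then
\begin{equation*}
A_h=-\frac{6c+\frac23(b+1)\ep}{b-1}+O(\ep^{3/2})\;,\qquad B_h=-\frac{12c}{b-1}+O(\ep^{3/2})\;.
\end{equation*}
\end{lem}
\begin{proof}
By Lemma \ref{gauss},
\begin{equation}\label{herm}
\bar m_h^j[z^4-3z^2]=O(\sqrt\ep)\;,\qquad\bar m_h^j[(z^2-1)^2]=2+O(\sqrt\ep)\;.
\end{equation}
Hence $N_h^2=1-2c\,\bar m_h^0[z^4-3z^2]+O(\ep^2)=1+O(\ep^{3/2})$, while $\bar m_h^1[\varphi']=1+O(\ep^2)$. By \eqref{rrec} and both directions of Lemma \ref{rec}(2),
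\begin{equation*}
r_h\;=\;\frac\ep{b-1}+O(\ep^{3/2})\;.
\end{equation*}
Taking $G=z^2-1$ in \eqref{push}, we find
\begin{align*}
m_{h+1}^j[z^2-1]&=\bar m_h^j\big[z^2-1-3jc\,(z^2-1)^2-2c\,(z^4-3z^2)\big]+O(\ep^{3/2})\\
&=\bar m_h^j[z^2-1]-6jc+O(\ep^{3/2})\;.
\end{align*}
The last term of \eqref{sec2} is $O(\ep^{3/2})$. Therefore \eqref{sec1} and \eqref{sec2} become
\begin{align*}
bA_{h+1}&=A_h-6c-\tfrac23(b+1)\ep+O(\ep^{3/2})\;,\\
bB_{h+1}&=B_h-12c+O(\ep^{3/2})\;,
\end{align*}
and Lemma \ref{rec} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $Q_h=\delta_h^2/\mc D(F_h)$, so that $Q_h\le K_h$. We have $\mc D(S_h)=b\,\mc D(F_h)/\gamma_h$. By \eqref{gam}, \eqref{chain} and \eqref{delta}, as $h\to\infty$,
\begin{equation*}
\frac{Q_{h+1}}{Q_h}\;=\;(1+o(1))\,\rho\;\frac{\bar m_h^1[\varphi']^2}{\bar m_h^2[(\varphi')^2]}\;.
\end{equation*}
By \eqref{herm},
\begin{equation*}
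\bar m_h^1[\varphi']=1-3cA_h+O(\ep^3)\;,\qquad\bar m_h^2[(\varphi')^2]=1-6cB_h+18c^2+O(\ep^{5/2})\;.
\end{equation*}
Lemma \ref{fine} then gives
\begin{align*}
\log\frac{Q_{h+1}}{\rho\,Q_h}&\;=\;6c\,(B_h-A_h)-18c^2+O(\ep^{5/2})\\
&\;=\;\frac{b+1}{b-1}\,(4\ep c-18c^2)+O(\ep^{5/2})\;.
\end{align*}
For $c=\ep/9$, the main term is $\kappa_b\ep^2$. Summing over $h$ and applying Theorem \ref{var} proves the claim.
\end{proof}

\section{Construction of the Flow}\label{s6}

We now prove the matching upper bound. In this section, all functions depend only on the leaves, and all flows are flows on the leaves.

\begin{theorem}\label{upper}
For small $\ep>0$, we have $\alpha\le\log\rho+\kappa_b\ep^2+C\ep^{5/2}$.
\end{theorem}

\subsection{Preliminaries}
We construct a flow $U_h$ for $X_h$, together with an even mean-zero function $Y_h$ and a flow $V_h$ for $Y_h$. The pair $(Y_h,V_h)$ supplies a circulation, without which the coefficient of $\ep^2$ would be too large.

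Start from $U_0=1$ and $Y_0=V_0=0$. Given these objects at height $h$, write
\begin{equation*}
u_i=\theta U_h^{(i)}\;,\qquad y_i=\theta^2Y_h^{(i)}\;,\qquad v_i=\theta^2V_h^{(i)}\;.
\end{equation*}
Thus $u_i$ and $v_i$ are flows for $x_i$ and $y_i$ in the $i$th copy. The functions
\begin{equation*}
\widehat x_i=\sum_{j\ne i}x_j\;,\qquad\widehat y_i=\sum_{j\ne i}y_j\;,\qquad w_i=\frac12\int_{-1}^1\prod_{j\ne i}(1+tx_j)\,dt
\end{equation*}
do not depend on that copy. On its leaves, define
\begin{equation}\label{flow}
ZU_{h+1}=w_iu_i+\tfrac13(\widehat x_iv_i-\widehat y_iu_i)\;,\qquad ZV_{h+1}=v_i+\widehat x_iu_i\;,
\end{equation}
and put $ZY_{h+1}=\sum_iy_i+2e_2$. Note that
\begin{equation*}
\sum_iw_ix_i=H\;,\qquad\sum_i(\widehat x_iy_i-\widehat y_ix_i)=0\;,\qquad\sum_i\widehat x_ix_i=2e_2\;.
\end{equation*}
By \eqref{bp}, these identities show that $U_{h+1}$ and $V_{h+1}$ are flows for $X_{h+1}$ and $Y_{h+1}$. The function $Y_{h+1}$ is again even and has mean zero.

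Let $E_h=\mu_h[|U_h|^2]$. By symmetry, it suffices to compute in the first copy. We abbreviate $u=u_1$, $\widehat x=\widehat x_1$ and $\widehat y=\widehat y_1$. For a family $g$ of functions indexed by the leaves of the first copy, we write
\begin{equation*}
\|g\|^2\;=\;\bb P[|g|^2]\big/\bb P[|u|^2]\;.
\end{equation*}
Define $\Delta$ by $ZU_{h+1}=Zu+\Delta$ on the first copy, that is,
\begin{equation*}
\Delta\;=\;\big(w_1-Z-\tfrac13\widehat y\,\big)\,u+\tfrac13\widehat x\,v_1\;.
\end{equation*}

\begin{lem}\label{energy}
We have $E_{h+1}=\rho E_h\,(1+\|Z^{-1/2}\Delta\|^2)$.
\end{lem}
\begin{proof}
By \eqref{bp},
\begin{equation*}
E_{h+1}\;=\;b\,\bb P\big[Z|u|^2+2u\cdot\Delta+Z^{-1}|\Delta|^2\big]\;.
\end{equation*}
Given the first copy, $Z$ and $w_1$ have mean $1$, while $\widehat x$ and $\widehat y$ have mean $0$. So the middle term vanishes, and the first contributes $b\,\bb P[|u|^2]=\rho E_h$.
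\end{proof}

\subsection{Energy of the flow}
We first estimate the auxiliary function $Y_h$.

\begin{lem}\label{Y}
We have $\bb P[y_1^2]\le2s_*^2+O(\ep^{5/2})$.
\end{lem}
\begin{proof}
Let $q_h=\theta^4\mu_h[Y_h^2]=\bb P[y_1^2]$. The functions $y_i$ and $x_ix_j$, $i<j$, are mutually orthogonal under $\bb P$. Hence
\begin{equation*}
\bb P\Big[\Big(\sum_iy_i+2e_2\Big)^2\Big]\;=\;bq_h+2b(b-1)s_h^2\;.
\end{equation*}
By \eqref{zinv}, with the index $i$ omitted, and Lemma \ref{post}, we have for large $h$
\begin{equation*}
\bb P\big[y_i^2\,|Z^{-1}-1|\big]\le C\sqrt\ep\,q_h\;,\qquad\bb P\big[x_i^2x_j^2\,|Z^{-1}-1|\big]\le C\ep^{5/2}\;\;;\;i\ne j\;.
\end{equation*}
Since $\theta^4=b^{-2}+O(\ep)$, it follows that
\begin{equation*}
q_{h+1}\;\le\;\frac{1+C\sqrt\ep}{b}\,q_h+\frac{2(b-1)}b\,s_*^2+C\ep^{5/2}\;,
\end{equation*}
and Lemma \ref{rec} applies.
\end{proof}

The next step is to show that $V_h$ is close to $X_hU_h$, and to bound the second moment of $X_h$ under the weight $|U_h|^2$. Define
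\begin{equation*}
a_h=\frac{\mu_h[X_h^2|U_h|^2]}{E_h}\;,\qquad d_h=\frac{\mu_h[|V_h-X_hU_h|^2]}{E_h}\;,\qquad g=v_1-x_1u\;,
\end{equation*}
so that $\|x_1u\|^2=\theta^2a_h$ and $\|g\|^2=\theta^2d_h$. With $\widehat e=\sum_{1<j<k}x_jx_k$, we have
\begin{equation*}
w_1-Z\;=\;-x_1\widehat x-\tfrac23\widehat e+P\;,
\end{equation*}
where each monomial of the polynomial $P$ contains at least three of the variables $x_2,\dots,x_b$. Therefore
\begin{equation}\label{Delta}
\Delta=\Delta_0+Pu+\tfrac13\widehat x\,g\;,\qquad\Delta_0=-\tfrac13\big(2x_1\widehat x+2\widehat e+\widehat y\,\big)\,u\;.
\end{equation}
The functions $\widehat x,\widehat e,\widehat y$ and $x_2,\dots,x_b$ are independent of the first copy. The first three are also mutually orthogonal, because $X_h$ is odd and $Y_h$ is even. Consequently,
\begin{gather}
\|\Delta_0\|^2=\frac{b-1}9\Big(4s_h\theta^2a_h+2(b-2)s_h^2+\bb P[y_1^2]\Big)\;,\label{Delta0}\\
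\|Pu\|^2\le Cs_h^3\;,\qquad\|\widehat x\,g\|^2=(b-1)s_h\theta^2d_h\;.\label{Delta1}
\end{gather}

\begin{lem}\label{ad}
We have $d_h=O(\ep^2)$ and $\theta^2a_h\le s_*+O(\ep^{3/2})$.
\end{lem}
\begin{proof}
All inequalities in this proof are for large $h$. By \eqref{Delta}--\eqref{Delta1} and Lemmas \ref{post} and \ref{Y},
\begin{equation}\label{Dcrude}
\|\Delta\|\;\le\;C\sqrt\ep\,\big(\sqrt{a_h}+\sqrt{d_h}\,\big)+C\ep\;.
\end{equation}
On the first copy, \eqref{flow} gives
\begin{align*}
ZX_{h+1}U_{h+1}&=e_1u+(H-e_1)u+X_{h+1}\Delta\;,\\
Z(V_{h+1}-X_{h+1}U_{h+1})&=g-(H-e_1)u-X_{h+1}\Delta\;.
\end{align*}
Each monomial of $H-e_1$ contains at least two of $x_2,\dots,x_b$, so $\|(H-e_1)u\|\le C\ep$. Since $E_{h+1}\ge b\,\bb P[|u|^2]$ by Lemma \ref{energy}, we deduce that
\begin{align}
\sqrt{a_{h+1}}&\;\le\;\|Z^{-1/2}e_1u\|+C\|\Delta\|+C\ep\;,\label{arec}\\
\sqrt{d_{h+1}}&\;\le\;\|Z^{-1/2}g\|+C\|\Delta\|+C\ep\;.\label{drec}
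\end{align}
Using \eqref{zinv} with $j=1$, and Lemma \ref{post}, we also have
\begin{align*}
\|Z^{-1/2}e_1u\|^2&\;\le\;(1+C\sqrt\ep)\,\theta^2a_h+(b-1)s_h+C\ep^{3/2}\;,\\
\|Z^{-1/2}g\|^2&\;\le\;(1+C\sqrt\ep)\,\theta^2d_h\;.
\end{align*}
As $\theta\to b^{-1/2}<\frac34$ when $\ep\to0$, adding \eqref{arec} and \eqref{drec} yields
\begin{equation*}
\sqrt{a_{h+1}}+\sqrt{d_{h+1}}\;\le\;\tfrac34\big(\sqrt{a_h}+\sqrt{d_h}\,\big)+C\sqrt\ep\;.
\end{equation*}
Hence $a_h$ and $d_h$ are $O(\ep)$, and $\|\Delta\|=O(\ep)$ by \eqref{Dcrude}. Inserting this into \eqref{arec} and \eqref{drec} once more, we obtain
\begin{equation*}
a_{h+1}\le\theta^2a_h+(b-1)s_*+C\ep^{3/2}\;,\qquad\sqrt{d_{h+1}}\le\tfrac34\sqrt{d_h}+C\ep\;.
\end{equation*}
Both claims now follow from Lemma \ref{rec}, since $(b-1)\theta^2/(1-\theta^2)=1+O(\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By \eqref{Delta0} and Lemmas \ref{post}, \ref{Y} and \ref{ad},
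\begin{equation*}
\|\Delta_0\|^2\;\le\;\frac{2(b^2-1)}9\,s_*^2+O(\ep^{5/2})\;=\;\kappa_b\ep^2+O(\ep^{5/2})\;.
\end{equation*}
Also $\|\Delta-\Delta_0\|=O(\ep^{3/2})$, by \eqref{Delta1}.

It remains to account for the factor $Z^{-1}$. The function $|\Delta_0|^2$ is bounded by $C|u|^2$ times a sum of terms $x_1^2x_j^2$, $x_j^2x_k^2$ and $y_j^2$, with $j,k\ge2$ distinct. For the first two types, we use \eqref{zinv} with the index $1$ omitted, together with Lemma \ref{post} and $a_h=O(\ep)$. For $y_j^2$, we omit the index $j$ and use in addition that
$\bb P[|x_1||u|^2]\le\sqrt{a_h}\;\bb P[|u|^2]$. In each case the weight $|Z^{-1}-1|$ improves the bound $O(\ep^2)$ to $O(\ep^{5/2})$. Therefore
\begin{equation*}
\|Z^{-1/2}\Delta\|^2\;\le\;\kappa_b\ep^2+O(\ep^{5/2})\;.
\end{equation*}
Since $K_h\le E_h$ by \eqref{thomson}, the result follows from Lemma \ref{energy} and Theorem \ref{var}.
\end{proof}

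\section{Proof of Theorem \ref{main}}\label{s7}

Part (1) is the combination of Theorems \ref{lower} and \ref{upper}. For the remaining parts, $\ep$ need not be small.

\subsection{Strict inequality}
On the infinite tree, let $W_L=(b\theta)^{-L}\sum_{v\text{ in level }L}\sigma_v$ be the Kesten--Stigum martingale \cite{KS}. Its $L$th increment has variance at most $\rho^{-L}$. Hence $W_L$ converges in $L^2$ to an odd random variable $W$ with $\mu[\sigma_oW]=1$.

\begin{lem}\label{phi}
There is a smooth odd function $\phi$, with $\phi,\phi',\phi''$ bounded, such that $\mu[\sigma_o\phi(W)]=1$ and $\mu[\phi'(W)^2]<1$.
\end{lem}
\begin{proof}
Otherwise, by scaling, $\mu[\sigma_o\phi(W)]^2\le\mu[\phi'(W)^2]$ for every $\phi$ in this class. Take $\phi(w)=n\tanh(w/n)+\lambda\sin tw$ and let $n\to\infty$. We get
\begin{equation*}
\big(1+\lambda\mu[\sigma_o\sin tW]\big)^2\;\le\;\mu\big[(1+\lambda t\cos tW)^2\big]\;\;;\;\lambda,t\in\bb R\;.
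\end{equation*}
Equality holds at $\lambda=0$. Differentiating there gives $\mu[\sigma_o\sin tW]=tG(t)$, where $G(t)=\mu[\cos tW]$. Thus $\mu[e^{itW}\,|\,\sigma_o]=(1+it\sigma_o)G(t)$.

On the other hand, $W=(b\theta)^{-1}\sum_jW^{(j)}$, and the summands are independent given $\sigma_o$. Conditioning on $\sigma_o=1$, we obtain
\begin{equation*}
(1+it)\,G(t)\;=\;\Big(1+\frac{it}b\Big)^b\,G\Big(\frac t{b\theta}\Big)^b\;.
\end{equation*}
For small $t>0$, both values of $G$ are positive, and so $\arctan t=b\arctan(t/b)$. This contradicts the strict concavity of $\arctan$ on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Fix $\phi$ as in Lemma \ref{phi}, and let $M=2\|\phi\|_\infty\ge2$. Call an odd function $F$ of the leaves of some $T_k$ \emph{admissible} if $|F|\le M$ and $\mu[\sigma_oF]=1$. For such $F$, define on $T_{k+L}$
\begin{equation*}
S=(b\theta)^{-L}\sum_{v\text{ in level }L}F_v\;,\qquad S_v=S-(b\theta)^{-L}F_v\;,
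\end{equation*}
where $F_v$ is $F$ evaluated on $T(v)$. Given level $L$, the variables $F_v-\sigma_v$ are independent and centered. Hence $\mu[(S-W_L)^2]\le M^2\rho^{-L}$. It follows that, as $L\to\infty$,
\begin{equation}\label{unif}
\mu[\sigma_o\phi(S)]\to1\qquad\text{and}\qquad\mu[\phi'(S)^2]\to\mu[\phi'(W)^2]<1\;,
\end{equation}
uniformly over admissible $F$.

For a leaf $x\in T(v)$, the mean value theorem gives
\begin{equation*}
(\partial_x\phi(S))^2\;\le\;(b\theta)^{-2L}(\partial_xF_v)^2\big(\phi'(S_v)^2+C(b\theta)^{-L}\big)\;,
\end{equation*}
with $C$ depending only on $\phi$. The function $|\partial F_v|^2$ is even, and hence independent of $S_v$ by \eqref{markov}. Summing over $x$ and $v$, we get
\begin{equation*}
\mc D(\phi(S))\;\le\;\rho^{-L}\,\mc D(F)\,\big(\mu[\phi'(S)^2]+C(b\theta)^{-L}\big)\;.
\end{equation*}
Since $b\theta>1$, by \eqref{unif} there are $L$ and $\lambda<1$, independent of $F$, such that $\widetilde F=\phi(S)/\mu[\sigma_o\phi(S)]$ is admissible and $\mc D(\widetilde F)\le\lambda\rho^{-L}\mc D(F)$. Iterating from $F=\sigma_o$ on $T_0$ gives $K_{nL}\ge(\rho^L/\lambda)^n$. By Theorem \ref{var}, $\alpha\ge\log\rho-L^{-1}\log\lambda>\log\rho$.
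\end{proof}

\subsection{Low temperature}
Both bounds rest on the identity
\begin{equation}\label{bhat}
Z\sqrt{1-X_{h+1}^2}\;=\;\prod_{i=1}^b\sqrt{1-x_i^2}\;,
\end{equation}
which follows from \eqref{bp}. It is the familiar product rule for Bhattacharyya coefficients.

\begin{proof}[Proof of Theorem \ref{main}(3)]
For the upper bound, let $w_i'=\prod_{j<i}(1+x_j)\prod_{j>i}(1-x_j)$, so that $\sum_iw_i'x_i=H$. Put $U_0'=1$, and $ZU_{h+1}'=\theta w_i'\,U_h'^{(i)}$ on the $i$th copy. As in Section \ref{s6}, $U_h'$ is a flow for $X_h$. Hence
\begin{equation*}
K_h\;\le\;I_h\;:=\;\mu_h\big[|U_h'|^2(1-\theta^2X_h^2)^{-1/2}\big]\;.
\end{equation*}
For $|x|\le\theta$, we have $(1\pm x)^2(1-x^2)^{-1/2}\le e^\beta(1\pm x)$. Thus \eqref{bhat} gives
\begin{equation*}
I_{h+1}\;\le\;\theta^2\sum_{i=1}^b\bb P\Big[\frac{(w_i')^2\,|U_h'^{(i)}|^2}{\prod_j(1-x_j^2)^{1/2}}\Big]\;\le\;\rho\,e^{(b-1)\beta}I_h\;.
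\end{equation*}
By Theorem \ref{var}, $\alpha\le\log\rho+(b-1)\beta$, and $\rho\le b$.

For the lower bound, we use $X_h$ itself as a test function. For a leaf configuration $\eta$, write
\begin{equation*}
\omega_h(\eta)=\mu_h(\eta)\sqrt{1-X_h^2}\;,\qquad\widetilde\omega_h(\eta)=\mu_h(\eta)\sqrt{1-\theta^2X_h^2}\;,
\end{equation*}
and let $\Omega_h,\widetilde\Omega_h$ be their sums over $\eta$. Then $\omega_h\le\widetilde\omega_h\le\mu_h$, and \eqref{bhat} reads $\omega_{h+1}=\prod_i\widetilde\omega_h^{(i)}$. Moreover,
\begin{equation*}
\Omega_0=0\;,\qquad\widetilde\Omega_h\le\Omega_h+\sech\beta\;,\qquad\Omega_{h+1}=\widetilde\Omega_h^{\,b}\;.
\end{equation*}
Since $\sech\beta\le1/4$, induction gives $\Omega_h\le\sech\beta$ and $\widetilde\Omega_h\le2\sech\beta\le4e^{-\beta}$. In particular, $\mu_h[X_h^2]\ge1-\Omega_h\ge3/4$.

Fix $h\ge1$ and a leaf $x$. Along the path from $x$ to the root hang $b-1$ side subtrees of each height $0,\dots,h-1$. Let $\Pi_x$ be the product of their weights $\widetilde\omega$, and put $p_\pm=\mu_h(\eta^{x,\pm})$. We claim that
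\begin{equation}\label{wron}
p_\pm\;\ge\;\frac{\Pi_x}{2\cosh\beta}\qquad\text{and}\qquad4p_+p_-\,\partial_xX_h\;=\;\theta^h\,\Pi_x^2\;.
\end{equation}
The inequality follows from $\widetilde\omega_0=1/(2\cosh\beta)$ and the above relations between $\omega$ and $\widetilde\omega$. For the identity, observe that $4p_+p_-\partial_xX_h$ is the determinant of the $2\times2$ matrix $(\mu_h(\eta^{x,a}\,|\,\sigma_o=a'))_{a,a'=\pm}$. This determinant is $1$ at height $0$. Moving up one edge multiplies it by $\theta$, and attaching a side subtree multiplies it by the corresponding $\widetilde\omega^2$.

Summing over the spins of the leaves other than $x$, we deduce from \eqref{wron} that
\begin{equation*}
\mu_h[(\partial_xX_h)^2]=\sum\frac{(p_++p_-)\,\theta^{2h}\,\Pi_x^4}{16\,p_+^2p_-^2}\;\le\;\cosh^3\beta\sum\Pi_x\;=\;\cosh^3\beta\prod_{k=0}^{h-1}\widetilde\Omega_k^{\,b-1}\;.
\end{equation*}
Hence $\mc D(X_h)\le\cosh^3\beta\;b^h(4e^{-\beta})^{(b-1)h}$. Since $K_h\ge\frac9{16}/\mc D(X_h)$, Theorem \ref{var} gives $\alpha\ge(b-1)(\beta-\log4)-\log b$.
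\end{proof}

\begin{thebibliography}{9}

\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel, Y. Peres: Glauber dynamics on trees and hyperbolic graphs. Probab. Theory Related Fields \textbf{131} (2005), 311--340.

\bibitem{BRZ} P. M. Bleher, J. Ruiz, V. A. Zagrebnov: On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. J. Stat. Phys. \textbf{79} (1995), 473--482.

\bibitem{BCMR} C. Borgs, J. Chayes, E. Mossel, S. Roch: The Kesten--Stigum reconstruction bound is tight for roughly symmetric binary channels. Proc. 47th IEEE FOCS (2006), 518--530.

\bibitem{DLP} J. Ding, E. Lubetzky, Y. Peres: Mixing time of critical Ising model on trees is polynomial in the height. Comm. Math. Phys. \textbf{295} (2010), 161--207.

\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres, L. J. Schulman: Broadcasting on trees and the Ising model. Ann. Appl. Probab. \textbf{10} (2000), 410--433.

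\bibitem{GR} L. Goldstein, G. Reinert: Stein's method and the zero bias transformation with application to simple random sampling. Ann. Appl. Probab. \textbf{7} (1997), 935--952.

\bibitem{KS} H. Kesten, B. P. Stigum: Additional limit theorems for indecomposable multidimensional Galton--Watson processes. Ann. Math. Statist. \textbf{37} (1966), 1463--1481.

\bibitem{MSW} F. Martinelli, A. Sinclair, D. Weitz: Glauber dynamics on trees: boundary conditions and mixing time. Comm. Math. Phys. \textbf{250} (2004), 301--334.

\bibitem{Sly} A. Sly: Reconstruction for the Potts model. Ann. Probab. \textbf{39} (2011), 1365--1406.

\end{thebibliography}

\end{document}
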